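\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{A synchronous game from eight magic squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Paulsen and Schafhauser showed that some synchronous game has a perfect qa-strategy but no perfect q- or qs-strategy, so that the synchronous quantum correlations do not form a closed set. Their argument rests on a theorem of Slofstra about approximate representations of groups. We give a short proof from first principles, using a game with $49$ inputs and $4$ outputs. A perfect q-strategy would produce a unitary matrix conjugate to both its square and its negative. Nearly perfect strategies come from seven affine involutions of $(\mathbb{Z}/N)^2$ and one diagonal matrix of signs. We also recover the separation of the quantum and quantum approximate independence numbers, on a graph with $194$ vertices.
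\end{abstract}

\maketitle

\section{Introduction}

Kim, Paulsen and Schafhauser \cite{KPS} constructed a synchronous game, attached to a linear system over $\mathbb{Z}/2$, which has a perfect qa-strategy and no perfect qs-strategy. They concluded that $C_q^s(n,m)=C_{qs}^s(n,m)\neq C_{qa}^s(n,m)$ for large $n$ and $m$. We prove both statements, the second for all $n\geq 49$ and $m\geq 4$. The deepest tool we use is the spectral theorem for compact operators.

The proof in \cite{KPS} has two layers. The first is Slofstra's theorem \cite{Slo}, proved by taking a sofic group that is not residually finite and carrying it into a solution group by a chain of embeddings, each of which must respect approximate representations. The second passes from approximate representations to synchronous strategies, using amenable traces, the ultrapower $\mathcal{R}^\omega$ and perturbation lemmas for projections.

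Shorter proofs of non-closure have appeared since. Dykema, Paulsen and Prakash \cite{DPP} showed that $C_q^s(5,2)$ is not closed, and Musat and R{\o}rdam \cite{MR} simplified their argument. These parameters are much better than ours. However, both papers obtain their matrices from the theorem of Kruglyak, Rabanovich and Samo\u{\i}lenko on sums of projections \cite{KRS}, and neither produces a game separating perfect q-strategies from perfect qa-strategies. Coladangelo's proof by embezzlement \cite{Col20} and the recent work on the $I_{3322}$ inequality \cite{Col26,Dou,Pau} concern optimal values of Bell functionals and correlations that need not be synchronous. For perfect strategies, the simplest earlier constructions we know are Slofstra's and its variant by Slofstra and Vidick \cite{SV}. Both go through the embedding theorem of \cite{Slo}.

Our simplification is to find a linear system in which every equation but one can be solved \emph{exactly} by explicit matrices. The remaining equation says that two commuting matrices are negatives of each other, and it fails on a fraction $1/N$ of the basis vectors. These matrices are already legitimate measurements, so there is nothing to perturb. Approximate representations, the embedding theorem, soficity, amenable traces and ultrapowers all drop out of the proof.

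Several ingredients are borrowed. The obstruction in finite dimensions, a spectrum invariant under squaring and negation, is the one used in \cite[Section 3]{SV}. Lemma~\ref{lem:square} is Slofstra's encoding of a conjugacy relation \cite[Section 4]{Slo}, arranged here as a Mermin--Peres square \cite{Mer,Per}. Writing a unitary as a product of two involutions, and passing to a commuting copy before conjugating, are also ideas from \cite{Slo}. Fu \cite{Fu} used exact finite dimensional solutions of related systems for self-testing. What we contribute is the list of eight relations \eqref{eq:relations} and their exact solutions in Proposition~\ref{prop:model}, which replace the general theory.

Section 2 fixes notation and proves the standard reduction of synchronous correlations to matrices. Section 3 contains the construction. In Section 4 we turn it into a game and prove the main theorem, and in Section 5 we deduce the result of \cite{KPS} on independence numbers. The characterization of $C_{qa}^s$ in \cite{KPS} and its application to Connes' embedding problem are neither used nor reproved.

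\section{Preliminaries on synchronous correlations}

A \emph{measurement} is a finite family of orthogonal projections with sum $1$. Fix a set of $n$ inputs, denoted $i,j$, and a set of $m$ outputs, denoted $\sigma,\tau$. The set $C_{qs}(n,m)$ consists of the arrays
\[
p(\sigma,\tau|i,j)=\langle (E_{i,\sigma}\otimes F_{j,\tau})\psi,\psi\rangle,
\]
where $(E_{i,\sigma})_\sigma$ and $(F_{j,\tau})_\tau$ are measurements on Hilbert spaces $\cH_A$ and $\cH_B$, and $\psi\in\cH_A\otimes\cH_B$ is a unit vector. Requiring both spaces to be finite dimensional gives $C_q(n,m)$, whose closure is $C_{qa}(n,m)$. A correlation is \emph{synchronous} if $p(\sigma,\tau|i,i)=0$ whenever $\sigma\neq\tau$. A superscript $s$ marks the synchronous part of each set. Taking direct sums shows that $C_q^s(n,m)$ is convex.

A \emph{game} declares each quadruple $(i,j,\sigma,\tau)$ to be winning or losing. It is \emph{synchronous} if $(i,i,\sigma,\tau)$ loses whenever $\sigma\neq\tau$. For $t\in\{q,qs,qa\}$, a \emph{perfect $t$-strategy} is an element of $C_t(n,m)$ vanishing on all losing quadruples.

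Let $\tr$ denote the normalized trace on matrices. By a \emph{matrix correlation} we mean an array $\tr(P_{i,\sigma}P_{j,\tau})$, where the $(P_{i,\sigma})_\sigma$ are measurements on $\mathbb{C}^D$ for some $D\geq1$. It belongs to $C_q^s(n,m)$: take $E_{i,\sigma}=P_{i,\sigma}$, $F_{j,\tau}=P_{j,\tau}^{\mathsf T}$ and $\psi=D^{-1/2}\sum_k e_k\otimes e_k$.

The next lemma and its corollary are known; see \cite{CM}, \cite[Theorem 5.5]{PSSTW} and \cite[Theorem 3.10]{KPS}. We include proofs to keep the paper self-contained.

\begin{lemma}\label{lem:decomp}
Every $p\in C_{qs}^s(n,m)$ is a finite or countable sum $\sum_l \theta_l p_l$, where the $p_l$ are matrix correlations, $\theta_l>0$ and $\sum_l\theta_l=1$.
\end{lemma}

\begin{proof}
Regard $\psi$ as a Hilbert--Schmidt operator $T:\overline{\cH_B}\to\cH_A$, so that $(E\otimes F)\psi$ corresponds to $ET\overline F$. Synchronicity says that $E_{i,\sigma}T\overline F_{i,\tau}=0$ for $\sigma\neq\tau$. Hence
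\[
E_{i,\sigma}T=E_{i,\sigma}T\overline F_{i,\sigma}=T\overline F_{i,\sigma}.
\]
Let $\rho=TT^*$, a positive operator of trace one. Since $E_{i,\sigma}\rho=T\overline F_{i,\sigma}T^*$ is self-adjoint, each $E_{i,\sigma}$ commutes with $\rho$. Moreover,
\[
p(\sigma,\tau|i,j)=\Tr(E_{i,\sigma}T\overline F_{j,\tau}T^*)=\Tr(E_{i,\sigma}E_{j,\tau}\rho).
\]
Each non-zero eigenvalue $\lambda_l$ of $\rho$ has an eigenspace of finite dimension $D_l$. Restricting the $E_{i,\sigma}$ to it gives a matrix correlation $p_l$, and $p=\sum_l\lambda_lD_l\,p_l$.
\end{proof}

\begin{cor}\label{cor:matrices}
\leavevmode
\begin{enumerate}
\item If a synchronous game has a perfect qs-strategy, then there are measurements $(P_{i,\sigma})_\sigma$ on some $\mathbb{C}^D$, $D\geq1$, such that $P_{i,\sigma}P_{j,\tau}=0$ for every losing quadruple.
\item $C_q^s(n,m)=C_{qs}^s(n,m)$.
\end{enumerate}
\end{cor}

\begin{proof}
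Write $p\in C_{qs}^s(n,m)$ as in the lemma. If $p$ is perfect, then so is $p_1$. This gives (1), since $\tr(PQ)=\tr((PQ)^*PQ)$ for projections $P$ and $Q$.

For (2) it is enough to show that $p$ lies in the convex hull $K$ of the $p_l$ (compare \cite{CW}). It lies in the affine hull of $K$, which is closed. If $p\notin K$, separation inside that affine hull gives an affine function $\varphi$ with $\varphi(p)=0$ which is non-negative and not identically zero on $K$. This contradicts $\varphi(p)=\sum_l\theta_l\varphi(p_l)$.
\end{proof}

\section{A linear system with no matrix solution}

We write linear systems over $\mathbb{Z}/2$ multiplicatively, so each equation says that a product of variables is $1$ or $-1$. A \emph{symmetry} is a self-adjoint unitary. A \emph{matrix solution} of a system assigns symmetries on some $\mathbb{C}^D$, $D\geq1$, to the variables, so that every equation holds and variables sharing an equation commute. We will use repeatedly that two symmetries commute if and only if their product is a symmetry.

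\begin{defn}
Given variables $x,y,z$, take seven new variables $e,f,g_1,\dots,g_5$ and form the array
\[
\begin{array}{|c|c|c|}
\hline
* & e & g_1\\ \hline
f & x & g_2\\ \hline
g_3 & g_4 & g_5\\ \hline
\end{array}
\]
The \emph{square} $S(x,y,z)$ is the system of six equations saying that each row and each column has product $1$, where $*$ is read as $y$ in its row and as $z$ in its column.
\end{defn}

\begin{lemma}\label{lem:square}
\leavevmode
\begin{enumerate}
\item Every matrix solution of $S(x,y,z)$ satisfies $xyx=z$.
\item If $x,y,z$ are symmetries on $\mathbb{C}^D$ with $xyx=z$ and $yz=zy$, then $x\oplus x$, $y\oplus y$, $z\oplus z$ extend to a matrix solution of $S(x,y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two rows and the first two columns give
\begin{equation}\label{eq:entries}
g_1=ye,\qquad g_2=fx,\qquad g_3=fz,\qquad g_4=xe.
\end{equation}
The last row and column give $g_3g_4=g_5=g_2g_1$, that is, $fzxe=fxye$. Thus $zx=xy$.

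(2) Conjugation by $x$ exchanges $y$ and $z$, so the symmetry $yz$ commutes with $x$, as well as with $y$ and $z$. Consider the symmetries
\[
e=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
f=\begin{pmatrix}1&0\\0&yz\end{pmatrix},\qquad
g_5=\begin{pmatrix}0&xy\\yx&0\end{pmatrix},
\]
and let $x,y,z$ act diagonally on $\mathbb{C}^D\oplus\mathbb{C}^D$. They commute with $e$ and $f$, so \eqref{eq:entries} defines symmetries $g_1,\dots,g_4$. From $zx=xy$ we get $yz\cdot xy=yx$, and therefore $g_3g_4=g_2g_1=fxye=g_5$. In each of the six equations, one symmetry is now the product of the other two. Hence the three commute and have product $1$.
\end{proof}

\begin{defn}
Take nine variables $a,b,b',c,d,s,u,v,w$ and the eight relations
\begin{equation}\label{eq:relations}
\begin{aligned}
sas&=c, &\qquad bcb&=c, &\qquad bsb&=v, &\qquad vav&=d,\\
uau&=c, & ubu&=d, & waw&=a, & wbw&=b'.
\end{aligned}
\end{equation}
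The system $\cL$ consists of one square $S(x,y,z)$ for each relation $xyx=z$ in this list, each with its own new variables, followed by the equation
\begin{equation}\label{eq:last}
bb'=-1.
\end{equation}
It has $49$ equations and $65$ variables.
\end{defn}

The relations are chosen to make the pair $(a,b)$ conjugate to both $(a,bab)$ and $(a,-b)$. Lemma~\ref{lem:square}(2) can only conjugate a symmetry to one that commutes with it, so the first conjugacy is routed through a second pair $(c,d)$.

\begin{prop}\label{prop:none}
The system $\cL$ has no matrix solution.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:square}(1), a matrix solution satisfies \eqref{eq:relations}, with $b'=-b$. Put $r=ab$ and $h=bs$. The first line of \eqref{eq:relations} gives
\[
hah^*=bcb=c,\qquad h(bab)h^*=vav=d,
\]
so $hr^2h^*=cd$. The second line gives $uru=cd$ and $wrw=-r$. Thus the unitaries $r$, $r^2$ and $-r$ have the same spectrum $\Lambda$, a finite non-empty subset of the circle. Squaring maps $\Lambda$ onto itself, so it is injective on $\Lambda$. But if $\lambda\in\Lambda$, then $-\lambda$ is another point of $\Lambda$ with the same square.
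\end{proof}

\begin{prop}\label{prop:model}
For each odd $N\geq3$, the first $48$ equations of $\cL$ have a matrix solution in which $b$ and $b'$ commute and the projection $\frac12(1+bb')$ has normalized trace $1/N$.
\end{prop}

\begin{proof}
Consider the following involutions of $(\mathbb{Z}/N)^2$, viewed as permutation matrices:
\begin{gather*}
\begin{aligned}
a(\mu,\nu)&=(-\mu,\nu), &\qquad b(\mu,\nu)&=(1-\mu,\nu),\\
c(\mu,\nu)&=(\mu,-\nu), & d(\mu,\nu)&=(\mu,2-\nu),\\
s(\mu,\nu)&=(\nu,\mu), & v(\mu,\nu)&=(1-\nu,1-\mu),
\end{aligned}\\
u(\mu,\nu)=(\nu/2,2\mu).
\end{gather*}
Here $\nu/2$ makes sense because $N$ is odd. Each of $a,b$ commutes with each of $c,d$; in particular $bcb=c$. Also $sv=vs$, since both send $(\mu,\nu)$ to $(1-\mu,1-\nu)$. The other relations not involving $w$ hold by substitution:
\begin{align*}
sas(\mu,\nu)&=s(-\nu,\mu)=(\mu,-\nu),\\
bsb(\mu,\nu)&=b(\nu,1-\mu)=(1-\nu,1-\mu),\\
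vav(\mu,\nu)&=v(\nu-1,1-\mu)=(\mu,2-\nu),\\
uau(\mu,\nu)&=u(-\nu/2,2\mu)=(\mu,-\nu),\\
ubu(\mu,\nu)&=u(1-\nu/2,2\mu)=(\mu,2-\nu).
\end{align*}

Write $N=2k+1$ and represent $\mu$ by an integer in $[-k,k]$. Let $w$ be the diagonal matrix with entry $(-1)^\mu$ at $(\mu,\nu)$, and put $b'=wbw$. As $\mu$ and $-\mu$ have the same parity, $waw=a$. Modulo $N$, the map $\mu\mapsto1-\mu$ fixes $-k$, and it sends every other representative to one of the opposite parity. So $bb'=(bwb)w$ is diagonal, with entry $1$ where $\mu=-k$ and entry $-1$ elsewhere. It is therefore a symmetry, $b$ and $b'$ commute, and $\frac12(1+bb')$ has normalized trace $1/N$.

We have shown that each relation $xyx=z$ in \eqref{eq:relations} holds, with $yz=zy$. Replace each of the nine matrices by the direct sum of two copies of itself. Lemma~\ref{lem:square}(2) then fills in all eight squares on this one space, since their new variables are disjoint.
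\end{proof}

\section{Separating perfect qs- and qa-strategies}

\begin{defn}
The game $\cG$ has the $49$ equations of $\cL$ as inputs and $\{\pm1\}^2$ as outputs. On input $i$, an output $\sigma$ assigns a sign $\sigma(x)$ to each variable $x$ of equation $i$: the first two variables receive the two coordinates of $\sigma$, and the third, if there is one, receives their product. The players win if both assignments satisfy their equations and agree on all common variables.
\end{defn}

This game is synchronous. Apart from the labelling of outputs and the omission of outputs that always lose, it is the synchronous BCS game that \cite[Definition 4.2]{KPS} attaches to $\cL$. The only equation that an output can violate is \eqref{eq:last}.

\begin{thm}\label{thm:main}
The synchronous game $\cG$ has a perfect qa-strategy, which is a limit of elements of $C_q^s(49,4)$. It has no perfect qs-strategy, and hence no perfect q-strategy.
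\end{thm}

\begin{proof}
Take the matrices of Proposition~\ref{prop:model}. The variables of each equation commute, including those of \eqref{eq:last}. Let $P_{i,\sigma}$ project onto the joint eigenspace on which each variable $x$ of equation $i$ equals $\sigma(x)$. These projections form a measurement for each $i$, so
\[
p_N(\sigma,\tau|i,j)=\tr(P_{i,\sigma}P_{j,\tau})
\]
belongs to $C_q^s(49,4)$. If $\sigma$ and $\tau$ disagree on a common variable, then $P_{i,\sigma}P_{j,\tau}=0$. If one of them violates its equation, then its projection lies under $\frac12(1+bb')$. Hence $p_N\leq1/N$ on every losing quadruple. Any limit point of the bounded sequence $(p_N)$ is a perfect qa-strategy.

Now suppose that $\cG$ has a perfect qs-strategy, and let $P_{i,\sigma}$ instead be the projections given by Corollary~\ref{cor:matrices}(1). For each variable $x$ of equation $i$, define the symmetry
\[
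x_i=\sum_\sigma\sigma(x)P_{i,\sigma}.
\]
For fixed $i$ these symmetries commute. They satisfy equation $i$, because $P_{i,\sigma}=P_{i,\sigma}^2=0$ whenever $\sigma$ violates it. If $x$ also occurs in equation $j$, then
\[
x_ix_j=\sum_{\sigma,\tau}\sigma(x)\tau(x)P_{i,\sigma}P_{j,\tau}=\sum_{\sigma,\tau}P_{i,\sigma}P_{j,\tau}=1,
\]
since the terms with $\sigma(x)\neq\tau(x)$ vanish. So $x_i$ does not depend on $i$, and we have a matrix solution of $\cL$. This contradicts Proposition~\ref{prop:none}.
\end{proof}

\begin{cor}
If $n\geq49$ and $m\geq4$, then
\[
C_q^s(n,m)=C_{qs}^s(n,m)\neq C_{qa}^s(n,m),
\]
and none of $C_q^s(n,m)$, $C_q(n,m)$ and $C_{qs}(n,m)$ is closed.
\end{cor}

\begin{proof}
The equality is Corollary~\ref{cor:matrices}(2). Enlarge $\cG$ by repeating an equation and by adding outputs that always lose. The proof of Theorem~\ref{thm:main} applies, with zero projections for the new outputs. It gives a limit of elements of $C_q^s(n,m)$ that lies outside $C_{qs}(n,m)$.
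\end{proof}

\begin{remark}
Section 3 also proves Slofstra's theorem in the form quoted in \cite[Theorem 4.5]{KPS}. In Proposition~\ref{prop:model} we have $\tr((1+bb')^2)=4/N$, so these matrices define a representation of the solution group of $\cL$ in $\mathcal{R}^\omega$ sending the central generator $J$ to $-1$. A finite dimensional unitary representation with $J\neq1$ would restrict, on the $-1$ eigenspace of $J$, to a matrix solution of $\cL$.
\end{remark}

\section{Separating $\alpha_q$ and $\alpha_{qa}$}

For a graph $G$, consider the game with $n$ inputs whose outputs are the vertices of $G$. Equal inputs must receive equal vertices, and distinct inputs must receive distinct, non-adjacent vertices. The independence number $\alpha_t(G)$ is the largest $n$ for which this game has a perfect $t$-strategy. The passage from $\cG$ to a graph below follows \cite{MRV} and \cite{AMRSSV}.

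\begin{cor}
There is a graph $G$ on $194$ vertices with $\alpha_q(G)<49\leq\alpha_{qa}(G)$.
\end{cor}

\begin{proof}
The vertices are the $48\cdot4+2$ pairs $(i,\sigma)$ for which $\sigma$ satisfies equation $i$. Two are adjacent if they disagree on a common variable. Take a perfect qa-strategy for $\cG$ and report the vertex $(i,\sigma)$ in place of the output $\sigma$ on input $i$. The two violating outputs have probability zero and may be sent to any vertex. This shows that $\alpha_{qa}(G)\geq49$.

Suppose that $\alpha_q(G)\geq49$. Corollary~\ref{cor:matrices}(1) gives finite dimensional measurements $(Q_{k,\gamma})_{\gamma\in V(G)}$, $1\leq k\leq49$, with $Q_{k,\gamma}Q_{l,\delta}=0$ whenever $k\neq l$ and $\gamma,\delta$ are equal or adjacent. Put $P_{i,\sigma}=\sum_kQ_{k,(i,\sigma)}$ if $(i,\sigma)$ is a vertex, and $P_{i,\sigma}=0$ otherwise. For fixed $i$, the $Q_{k,(i,\sigma)}$ are mutually orthogonal, so the $P_{i,\sigma}$ are projections with $\sum_\sigma P_{i,\sigma}\leq1$. All $49$ of these inequalities are equalities, because $\sum_{i,\sigma}P_{i,\sigma}=\sum_{k,\gamma}Q_{k,\gamma}=49$. Finally, $P_{i,\sigma}P_{j,\tau}=0$ when $(i,\sigma)$ and $(j,\tau)$ are adjacent. So $\tr(P_{i,\sigma}P_{j,\tau})$ is a perfect q-strategy for $\cG$, contradicting Theorem~\ref{thm:main}.
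\end{proof}

\end{document}
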